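# Exact scaling limit of correlated N-boson systems and the decay of many-body Efimov states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ identical bosons with scattering length $a$ at hyperradii of order $N^{7/6}|a|$ or smaller, in the limit of large $N$ and short interaction range. In the pair-correlated approximation, the universal angular eigenvalue solves a cubic equation, and its value at resonance is $-3(2\pi)^{-1/3}N^{7/3}$. We then remove the approximation. We determine how pair-correlated states are distributed over the eigenstates of the full angular operator, for either sign of $a$. The pair eigenvalue is exactly the centroid of a smooth universal distribution whose width is also of order $N^{7/3}$. Finally, we compute the survival amplitude of the proposed many-body Efimov states under the full Hamiltonian. A state of energy $E$ decays in a time of order $\hbar/|E|$, so its width exceeds the level spacing by a factor of order $N^{7/6}$.

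## I. Introduction

The hyperspherical method describes a Bose gas by one length, the hyperradius $\rho$. The interactions enter through the eigenvalues $\lambda(\rho)$ of an operator $\hat h_\Omega$ on the remaining angles. A constant angular function gives the mean-field value $\lambda_\delta\propto a/\rho$ [1], which is meaningless at resonance.

Sørensen, Fedorov, and Jensen [2] took the angular function to be a sum of pair terms. Their numerical results scale with $\rho/(N^{7/6}|a|)$ and were fitted by an exponential form. For an interaction of range $b$, they found a plateau $\lambda\simeq-1.59N^{7/3}$ when $b\ll\rho/N^{7/6}\ll|a|$. The plateau supports a geometric series of many-body Efimov states [3]. Reference [2] left open whether these are resonances or artifacts of the approximation.

Sogo *et al.* [4] reduced the zero-range Faddeev version of the model to a transcendental equation, whose numerical solution is close to $-1.65N^{7/3}(1-2/N)$. Thøgersen *et al.* [5] found the geometric series for $N\le7$ without the adiabatic approximation and argued that the states are long-lived. They too retained only pair correlations. Other hyperspherical treatments of the resonant gas use a renormalized interaction [6] or an approximate Jastrow calculation [7]. The known absence of an Efimov effect for $N\ge4$ [8] concerns bound states and does not decide the question of resonances. To our knowledge, the scaling of Ref. [2] has not been derived from the untruncated problem.

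Here we give such a derivation and answer the question for large $N$. Several ingredients are known. We use Jastrow products [9], the Poisson statistics of close pairs [10], and the zero-range limit of short-range potentials [11]. Two-body models of early quench dynamics appear in Ref. [12]. The exponent $c(t)$ below is, up to scaling, that of a static impurity in an ideal condensate [13]. The new step is to control the interacting $N$-body evolution uniformly in the range, although the Hamiltonian may have arbitrarily deep cluster states.

Section II defines the limit. Section III treats the angular problem, first with pair correlations and then exactly. Section IV includes the radial motion, and Section V concludes. Two appendices contain the estimates.

## II. Hyperspherical formulation

We set $\hbar=m=1$ and label the $P=N(N-1)/2$ pairs by $e$. The relative coordinates span $d=3N-3$ dimensions, and $\rho^2=N^{-1}\sum_e r_e^2$. After extraction of the factor $\rho^{-(d-1)/2}$, the Hamiltonian is

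$$
H=-\tfrac12\partial_\rho^2+\frac{(d-1)(d-3)}{8\rho^2}+\tfrac12\omega^2\rho^2+L_\rho,\qquad 
L_\rho=\frac{\hat h_\Omega}{2\rho^2}=T+\sum_eV(r_e). \tag{1}
$$

On translation-invariant functions, the angular kinetic energy is

$$
T=-\tfrac12\sum_i\nabla_i^2+\frac{D^2+(d-2)D}{2\rho^2},\qquad D=\rho\partial_\rho=\sum_i\vec r_i\cdot\nabla_i. \tag{2}
$$

Averages $\langle\cdot\rangle$ and norms of angular functions refer to the normalized measure on the hypersphere. Functions of one variable $r$ carry the norm of $L^2(0,\infty)$.

Let $p$ be the probability density of $\vec r_{12}$ at the origin. We define a length $\ell(\rho)$ by $4\pi Pp\,\ell^3=1$. Then

$$
\Big(\frac\rho\ell\Big)^3=\frac{N(N-1)}{\sqrt{2\pi}}\frac{\Gamma(\frac d2)}{\Gamma(\frac{d-3}2)},\qquad
\Lambda_N\equiv\frac{2\rho^2}{\ell^2}\sim\frac{3N^{7/3}}{(2\pi)^{1/3}}\simeq1.626\,N^{7/3}, \tag{3}
$$

and $\lambda_\delta=\Lambda_Na/\ell$.

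We choose a reference hyperradius $\rho_0$ and use $\ell(\rho_0)$ as the unit of length. Thus $\rho_0^2=\Lambda_N/2$ and $L_{\rho_0}=\hat h_\Omega/\Lambda_N$. The real radial potential may depend on $N$. Throughout, we assume

$$
N\to\infty,\qquad |V(r)|\le Kb^{-2}e^{-r/b},\qquad b\to0,\qquad 1/a\to\alpha\in\mathbb R, \tag{4}
$$

with $K$ fixed. In ordinary units this means $\rho_0\gg N^{7/6}b$ and $\ell/a\to\alpha$. The Gaussians of Ref. [2] are covered, and two-body bound states are allowed. No relation between $b$ and $N$ is imposed.

At other hyperradii we write $\mu=4\pi Pp=(\rho_0/\rho)^3$. All limits below are uniform for bounded times $t$ and for $\mu$ in compact subsets of $(0,\infty)$, because the arguments apply equally to convergent sequences $t_N,\mu_N$. Constants $C$ do not depend on $N$ or $b$.

A *pair state* is a function

$$
\Phi[s,\varphi]=s+\sum_e\frac{\varphi(r_e)}{r_e}-\mu\int_0^\infty r\varphi\,dr,\qquad
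\|\varphi\|_*\equiv\|\varphi\|+\int_0^\infty r|\varphi|\,dr<\infty. \tag{5}
$$

Appendix A shows that $\|\Phi\|\le C(|s|+\|\varphi\|_*)$ and $\|\Phi\|^2\to|s|^2+\mu\|\varphi\|^2$.

## III. Angular potentials

### A. The pair-correlated eigenvalue

Take $\rho=\rho_0$. In the zero-range Faddeev model [4], the angular function is $\sum_e\phi(r_e)$ and $\lambda=-\Lambda_N\kappa^2$. The component $\phi$ solves $(T+\kappa^2)\phi=4\pi\delta(\vec r_{12})$, so $\phi=1/r+B+o(1)$ at small $r$. The eigenvalue condition is

$$
Q_N(\kappa)\equiv B+\Big\langle\sum_{e\ne12}\phi(r_e)\Big\rangle_{\vec r_{12}=0}=-\frac1a, \tag{6}
$$

where the average is conditional on $\vec r_{12}=0$.

**Result 1.** *For large $N$, Eq. (6) has exactly one root $\kappa_N>0$. It converges to the positive root of*

$$
\kappa^2(\kappa-\alpha)=1, \tag{7}
$$

*and $\|r\phi-e^{-\kappa r}\|_*\to0$. Hence the Faddeev state approaches $\Phi[\kappa^{-2},e^{-\kappa r}]$ in norm.*

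To prove this, fix $\kappa>0$. The heat kernel of $T$ is positive, so $\phi$ is positive and decreases with $\kappa$. Thus the continuous function $Q_N$ is strictly decreasing. By Eq. (2), $v=r\phi$ satisfies

$$
\Big(1-\frac{r^2}{2\rho^2}\Big)v''-\frac{d-3}{2\rho^2}(rv'-v)=\kappa^2v,\qquad v(0)=1,\quad v'(0)=B.
$$

On bounded intervals the coefficients converge to those of $v''=\kappa^2v$. Averaging the equation for $\phi$ over the sphere gives

$$
\int_0^{\sqrt2\rho}\Big(1-\frac{r^2}{2\rho^2}\Big)^{(d-5)/2}rv\,dr=\kappa^{-2}.
$$

Together with $v>0$, this bounds $B$. It also shows that every limit point of $v$ is nonnegative with $\int rv\,dr<\infty$. Therefore $v\to e^{-\kappa r}$ locally uniformly, and $B\to-\kappa$.

Since $d/\rho\to0$, we have $(T+\kappa^2)e^{-\kappa r/2}>0$ for large $N$. The maximum principle gives $\phi\le Ce^{-\kappa r/2}$ for $r\ge1$, and hence convergence in $\|\cdot\|_*$.

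The condition $\vec r_{12}=0$ leaves a sphere in $d-3$ dimensions. On it, every other $\vec r_e$ has density at most $Cp$. For pairs disjoint from 12, the density is $p(1+o(1))$ on bounded sets. These pairs contribute $\int re^{-\kappa r}dr=\kappa^{-2}$ to Eq. (6), and the remaining $2(N-2)$ pairs contribute $O(1/N)$. Thus $Q_N(\kappa)\to\kappa^{-2}-\kappa$, and monotonicity gives Eq. (7). The same estimates hold along $\kappa_N\to\kappa$, which completes the proof.

At resonance $\kappa=1$, so the plateau is $-\Lambda_N$ to leading order. For $a<0$, put $g=\lambda/\lambda_\delta$ and $x=\rho/(N^{7/6}|a|)$. Then Eq. (7) reads

$$
\frac{g}{(1-g)^{2/3}}=\frac{x}{x_0},\qquad x_0=\sqrt{3/2}\,(2\pi)^{-1/6}\simeq0.902. \tag{8}
$$

This replaces the fit $g=1-e^{-x/0.92}$ of Ref. [2]. The mean field is approached as $x^{-3/2}$ rather than exponentially.

### B. The full angular operator

Let $\Phi_j$ and $\lambda_j$ be the exact eigenfunctions and eigenvalues of $\hat h_\Omega$ at $\rho_0$. The *strength function* of a normalized state $\Phi$ is the probability measure with weights $|\langle\Phi_j,\Phi\rangle|^2$ at the points $\lambda_j/\Lambda_N$. Its Fourier transform is $\langle\Phi,e^{-itL_{\rho_0}}\Phi\rangle$. For a good adiabatic channel it would be concentrated at one point.

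Let $h=-d^2/dr^2$ on the half-line, with $\varphi'(0)=-\alpha\varphi(0)$. Its normalized real eigenfunctions are

$$
u_\varepsilon(r)=\sqrt{\frac2\pi}\,\frac{k\cos kr-\alpha\sin kr}{\sqrt{k^2+\alpha^2}},\qquad\varepsilon=k^2,
$$

with measure $dk$. For $\alpha>0$ there is also the dimer $\sqrt{2\alpha}\,e^{-\alpha r}$ at $\varepsilon=-\alpha^2$. A hat denotes coefficients in this basis. The spectral weights $u_\varepsilon(0)^2/\varepsilon^2$ define the measure

$$
\nu(d\varepsilon)=\frac{\mathbf 1_{\varepsilon>0}\,d\varepsilon}{\pi\varepsilon^{3/2}(\varepsilon+\alpha^2)}+\mathbf 1_{\alpha>0}\,\frac2{\alpha^3}\,\delta_{-\alpha^2}(d\varepsilon). \tag{9}
$$

We put

$$
c(t)=\int(e^{-it\varepsilon}-1+it\varepsilon)\,d\nu,\qquad
\hat\eta_t=u_\varepsilon(0)\frac{1-e^{-it\varepsilon}}{\varepsilon},\qquad
n_t=\|\eta_t\|^2=-2\,\mathrm{Re}\,c(t). \tag{10}
$$

**Result 2.** *In the limit (4), every pair state $\Phi=\Phi[s,\varphi]$ with fixed $s$ and $\varphi$ satisfies*

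$$
\langle\Phi,e^{-itL_{\rho_0}}\Phi\rangle\to A(t)=e^{c(t)}\Big[\Big(\bar s+\int\eta_t\bar\varphi\,dr\Big)\Big(s+\int\eta_t\varphi\,dr\Big)+\langle\varphi,e^{-ith}\varphi\rangle\Big]. \tag{11}
$$

*The limit is unchanged by adding many-body potentials of any finite strength that vanish unless three particles are within unit distance of each other.*

### C. Derivation

We construct approximate solutions that contain any number of correlated pairs but vanish when three particles meet. Cluster states then never need to be estimated.

*Product states.* Let $\theta$ be smooth, with $0\le\theta\le1$, equal to 0 below 7 and to 1 above 8. For $\psi\in L^2$ supported in $[0,R]$, with $R>1$, define

$$
\chi=\prod_{i<j<k}\theta\Big(\frac{r_{ij}^2+r_{jk}^2+r_{ik}^2}{R^2}\Big),\qquad
J[\psi]=e^{-\mu\int r\psi\,dr}\,\chi\prod_e\Big(1+\frac{\psi(r_e)}{r_e}\Big). \tag{12}
$$

On the support of $\chi$, the pairs with $r_e\le R$ are disjoint. The additional potentials in Result 2 annihilate these states. Appendix A proves

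$$
\langle J[\psi_1],J[\psi_0]\rangle\to e^{\mu\langle\psi_1,\psi_0\rangle}. \tag{13}
$$

This also holds for $L^2$-convergent sequences with a common support. A different fixed $R$ changes $J$ by $o(1)$ in norm.

The vector $J[\psi+z\zeta]$ is entire in $z$ and locally bounded uniformly in $N$. By Cauchy's formula we may therefore differentiate Eq. (13). In particular, $J[\psi;\zeta]\equiv\partial_zJ[\psi+z\zeta]|_{z=0}$ satisfies

$$
\|J[\psi;\zeta]\|^2\to e^{\mu\|\psi\|^2}\big(\mu\|\zeta\|^2+\mu^2|\langle\psi,\zeta\rangle|^2\big). \tag{14}
$$

This limit does not involve $R$.

*Action of $L_\rho$.* Let $\mathcal A$ consist of the smooth compactly supported $\psi$ on $[0,\infty)$ for which $r+\psi=\psi(0)(1-\alpha r)$ near the origin. Let $w$ solve $w''=Vw$, with $w(0)=0$ and $w-(1-r/a)\to0$ at infinity. Fix a smooth $\vartheta$ supported in $[0,1]$ and equal to 1 near 0. We insert the true short-distance behaviour by setting

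$$
\psi^b=\psi+\psi(0)\,\vartheta\,(w-1+\alpha r).
$$

For $\psi\in\mathcal A$, Appendix B proves that $\psi^b\to\psi$ in $L^2$ and that

$$
L_\rho J[\psi^b]=J[\psi;-\psi'']-\mu\psi(0)J[\psi]+o(1),\qquad \|D^jJ[\psi^b]\|\le C\quad(j\le2). \tag{15}
$$

The error is in norm. It is uniform on bounded finite-dimensional subsets of $\mathcal A$.

*Propagation.* For $\psi_0\in\mathcal A$, consider

$$
i\partial_t\psi_t=-\psi_t'',\qquad \psi_t'(0)+\alpha\psi_t(0)=-1. \tag{16}
$$

We have $\mathcal A=\sigma+\mathcal C$, where $\sigma=-r\vartheta$ and $\mathcal C$ consists of the smooth compactly supported functions proportional to $1-\alpha r$ near 0. The space $\mathcal C$ is a core for $h$. Indeed, subtracting $\varphi(0)(1-\alpha r)\vartheta$ from any $\varphi$ in the domain of $h$ leaves a function in $H_0^2(0,\infty)$.

Moreover, $h\mathcal C\subset\mathcal C$ and $\sigma''\in\mathcal C$. Therefore

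$$
\psi_t-\sigma=e^{-ith}(\psi_0-\sigma)+i\int_0^te^{-it'h}\sigma''\,dt'
$$

is continuously differentiable in the graph norm of $h$.

Fix a bounded time interval and $\delta>0$. Project $\psi_t-\sigma$, orthogonally in the graph norm, onto a sufficiently large finite-dimensional subspace of $\mathcal C$ containing $\psi_0-\sigma$. Adding $\sigma$ gives a path $\tilde\psi_t\in\mathcal A$ with $\tilde\psi_0=\psi_0$ and

$$
\|\tilde\psi_t-\psi_t\|+|\tilde\psi_t(0)-\psi_t(0)|+\|i\partial_t\tilde\psi_t+\tilde\psi_t''\|\le\delta.
$$

Choose $R$ beyond the support of this path, and set

$$
\Xi_t=\exp\Big(i\mu\int_0^t\tilde\psi_{t'}(0)\,dt'\Big)J[\tilde\psi_t^b].
$$

The time derivative of the prefactor cancels the term $-\mu\psi(0)J$ in Eq. (15). The remaining residual is the prefactor times $J[\tilde\psi_t;i\partial_t\tilde\psi_t+\tilde\psi_t'']$, up to $o(1)$. By Eqs. (14) and (15),

$$
\|(i\partial_t-L_\rho)\Xi_t\|\le C\delta+o(1),\qquad\|D^j\Xi_t\|\le C_\delta\quad(j\le2), \tag{17}
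$$

where $C$ is independent of $\delta\le1$. Duhamel's formula and unitarity give $\|e^{-itL_\rho}J[\psi_0]-\Xi_t\|\le C\delta+o(1)$.

*Evaluation.* Green's identity turns Eq. (16) into $i\partial_t\hat\psi_t=\varepsilon\hat\psi_t-u_\varepsilon(0)$. Hence $\psi_t=\eta_t+e^{-ith}\psi_0$. Since $\psi_t$ lies in the form domain $H^1$, its eigenfunction expansion converges absolutely at $r=0$. This gives

$$
i\int_0^t\psi_{t'}(0)\,dt'=c(t)+\int\eta_t\psi_0\,dr.
$$

We apply Eq. (13), let $N\to\infty$, and then let $\delta\to0$:

$$
\langle J[\psi_1],e^{-itL_\rho}J[\psi_0]\rangle\to
\exp\mu\Big[c(t)+\int\eta_t(\psi_0+\bar\psi_1)\,dr+\langle\psi_1,e^{-ith}\psi_0\rangle\Big]. \tag{18}
$$

The set $\mathcal A$ is dense in $L^2$. By Eq. (13) and unitarity, Eq. (18) extends to all compactly supported $\psi_0$.

For compactly supported $\varphi$ we have $\chi\Phi[s,\varphi]=sJ[0]+J[0;\varphi]$. The norms of $\chi\Phi$ and $\Phi$ have the same limit, and $(1-\chi)^2\le1-\chi^2$. Thus $\|(1-\chi)\Phi\|\to0$. Differentiating Eq. (18) at $\psi_0=\psi_1=0$, with $\mu=1$, gives Eq. (11). Approximation in $\|\cdot\|_*$ removes the restriction on the support and completes the proof.

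### D. Properties of the strength function

For $|s|^2+\|\varphi\|^2=1$, the Cauchy–Schwarz inequality gives

$$
|A(t)|\le(2+n_t)\,e^{-n_t/2}. \tag{19}
$$

The interval $1/|t|<\varepsilon<2/|t|$ in Eq. (10) shows that $n_t$ grows at least as $|t|^{1/2}$. By Lévy's continuity theorem, the strength function therefore converges weakly to a distribution with a smooth density. The distribution functions then converge uniformly. Consequently, *the weight of a pair state in any interval of exact eigenvalues of length $o(N^{7/3})$ tends to zero.*

*The Faddeev state.* For $\varphi=e^{-\kappa r}$ we have $\hat\varphi=u_\varepsilon(0)(\kappa-\alpha)/(\varepsilon+\kappa^2)$. Put $\beta=\varepsilon/(\varepsilon+\kappa^2)$. Using Eq. (7), the normalized state of Result 1 has

$$
A_{\rm F}(t)=\frac{e^{c(t)}}{1+\kappa^3/2}\Big\{\Big[1+\int(1-e^{-it\varepsilon})\beta\,d\nu\Big]^2+\int e^{-it\varepsilon}\beta^2d\nu\Big\}. \tag{20}
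$$

The identities $\varphi(0)=1$ and $\|\varphi\|^2=1/(2\kappa)$ give $\int\varepsilon\beta\,d\nu=\kappa^2$ and $\int\beta^2d\nu=\kappa^3/2$. Also $\varepsilon\beta^2=\varepsilon\beta-\kappa^2\beta^2$. Hence

$$
A_{\rm F}(t)=1+i\kappa^2t+O(|t|^{3/2}).
$$

Since $(1-\mathrm{Re}\,A_{\rm F})/t^2$ is integrable, the limiting distribution has a finite mean, and this mean is $-\kappa^2$. The pair eigenvalue is thus exactly the centroid of the limiting distribution.

*The uncorrelated state.* For $\Phi=1$ we have $A=e^{c}$. If $\alpha\ne0$, then $\int\varepsilon\,d\nu=-1/\alpha$, and the limit of $\lambda/\Lambda_N$ is distributed as

$$
1/\alpha+Y-\alpha^2n_{\rm d}. \tag{21}
$$

Here $Y\ge0$ is a Poisson sum of continuum energies with intensity $\nu$. The independent dimer number $n_{\rm d}$ is Poisson with mean $2/\alpha^3$ if $\alpha>0$, and zero otherwise.

For $a<0$, the mean-field value $\lambda_\delta$ is therefore the lower edge of the limiting distribution. For either sign, $c(\alpha t)\to-it$ as $|\alpha|\to\infty$. The distribution then contracts to $\lambda_\delta$, as expected at large distances [2].

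At resonance,

$$
c(t)=\frac{4}{3\sqrt\pi}(it)^{3/2},\qquad n_t=\frac{4\sqrt2}{3\sqrt\pi}|t|^{3/2}. \tag{22}
$$

This is a stable law of index $3/2$, whose density is known [14]. The variable $z=(\pi/16)^{1/3}\lambda/\Lambda_N$ has the limiting density $-2e^{2z^3/3}[z\,\mathrm{Ai}(z^2)+\mathrm{Ai}'(z^2)]$.

## IV. Radial solutions and their decay

### A. Many-body Efimov states

For $1/a=0$, the normalized Faddeev state $\Phi_{\rm F}(\Omega)$ and its eigenvalue are independent of $\rho$. Without the trap, the radial potential and its decaying solutions are

$$
U=-\frac{\xi^2+1/4}{2\rho^2},\qquad \xi^2=\Lambda_N\kappa_N^2-\frac{(d-2)^2}4,\qquad F\propto\sqrt\rho\,K_{i\xi}\big(\sqrt{2|E|}\,\rho\big). \tag{23}
$$

The normalized functions $\Psi=F\Phi_{\rm F}$ are the many-body Efimov states of the zero-range model. A short-distance condition selects a series of energies with ratio $e^{-2\pi/\xi}$. By Result 1, their relative spacing is asymptotically $2\pi\Lambda_N^{-1/2}\simeq4.93N^{-7/6}$.

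### B. Survival amplitude

**Result 3.** *Let $N\to\infty$ and $E<0$, with $b\ll|E|^{-1/2}\ll|a|$ and $\omega N^{7/6}\ll|E|$. Let $V$ obey the bound in Eq. (4). Then, under the full Hamiltonian (1) and at fixed $\tau=|E|t$,*

$$
\langle\Psi,e^{-itH}\Psi\rangle\to e^{i\tau}\int_0^1\frac{y\,dy}{\sqrt{1-y^2}}\;e^{-i\tau/y^2}A_{\rm F}(\tau/y^2), \tag{24}
$$

*where $A_{\rm F}$ is Eq. (20) with $\alpha=0$ and $\kappa=1$. The modulus of the limit is at most $(2+n_\tau)e^{-n_\tau/2}$, with $n_\tau$ from Eq. (22).*

The hypotheses say that the state lies on the plateau and well inside the trap. For the proof, take $|E|^{-1/2}$ as the unit of length and put $y=\rho/\rho_0$. Then Eq. (4) holds with $\alpha=0$, and $\omega\rho_0\to0$. Also $\xi^2\sim2\rho_0^2$ and $U\to-y^{-2}$.

The standard integral

$$
\int_0^\infty x^{2j+1}K_{i\xi}(x)^2dx=\frac{2^{2j-1}j!^2}{(2j+1)!}\,|\Gamma(j+1+i\xi)|^2
$$

shows that $\int y^{2j}|F|^2d\rho\to4^jj!^2/(2j+1)!$. These are the moments of $y\,dy/\sqrt{1-y^2}$ on $(0,1)$, so $|F|^2d\rho$ converges weakly to that measure. Given $\delta>0$, we can therefore choose a smooth cutoff $0\le\Theta(y)\le1$, compactly supported in $(0,\infty)$, with $\|(1-\Theta)F\|\le\delta$ for large $N$.

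On a slightly larger shell, $F''=2(U-E)F$ is bounded in $L^2$, and so is $F'$. Each $\rho$-derivative of $\Theta$ or $U$ gives a factor $\rho_0^{-1}$. Hence $F_t=\Theta e^{-it(E-U)}F$ satisfies

$$
\|(i\partial_t+\tfrac12\partial_\rho^2)F_t\|=O(\rho_0^{-1}),\qquad\|\partial_\rho F_t\|\le C. \tag{25}
$$

By Result 1 and scaling, $\Phi_{\rm F}=\sqrt{2/3}\,\Phi[1,ye^{-r/y}]+o(1)$ on the shell. The profile is continuous in $y$ in the norm $\|\cdot\|_*$. We approximate it by finitely many compactly supported profiles, using a smooth partition of unity in $y$. We then replace each $J[0;\varphi]$ by a difference quotient and use the density of $\mathcal A$. By Eq. (13), this approximates $\Phi_{\rm F}$ within $\delta+o(1)$ by a finite sum $\sum_ja_j(y)J[\psi_j]$, with smooth $a_j$ and $\psi_j\in\mathcal A$.

Apply Eq. (17) to each term with a sufficiently small tolerance. We obtain a function $\Xi_t$ such that, uniformly on the shell,

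$$
\|\Xi_0-\Phi_{\rm F}\|+\|(i\partial_t-L_\rho)\Xi_t\|\le2\delta+o(1),\qquad\|\partial_\rho^j\Xi_t\|\le C_\delta\rho_0^{-j}\quad(j\le2).
$$

The centrifugal term in Eq. (1) is $O(N^{-1/3})$ on the shell, and the trap term is $o(1)$. By Eq. (25), the nonadiabatic terms $\partial_\rho F_t\,\partial_\rho\Xi_t$ and $F_t\,\partial_\rho^2\Xi_t$ also vanish in norm. Thus $F_t\Xi_t$ solves the full Schrödinger equation with residual at most $2\delta+o(1)$. Duhamel's formula, applied to both $H$ and $L_\rho$, gives

$$
\langle\Psi,e^{-itH}\Psi\rangle=\int\Theta|F|^2e^{-it(E-U)}\langle\Phi_{\rm F},e^{-itL_\rho}\Phi_{\rm F}\rangle\,d\rho+O(\delta)+o(1).
$$

Since $\ell(\rho)=y$, Result 2 shows that the angular factor tends to $A_{\rm F}(t/y^2)$, uniformly on the shell. Letting $N\to\infty$ and then $\delta\to0$ proves Eq. (24). The bound follows from Eq. (19), because $(2+n)e^{-n/2}$ decreases with $n$.

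### C. Lifetime and width

The limiting survival probability is below $0.2\%$ for $t\ge5\hbar/|E|$. The radial period is of order $N^{7/6}\hbar/|E|$, so the state decays in a vanishing fraction of one oscillation.

Equation (24) is the Fourier transform of a mixture of continuous distributions. The weight of $\Psi$ in any energy interval of length $o(|E|)$ therefore tends to zero. In particular, $\Psi$ is asymptotically orthogonal to every normalized $\Psi'$ with $\|(H-E')\Psi'\|=o(|E|)$ for some real $E'$.

The lifetime argument of Ref. [5] rests on the small overlap with cluster states. The decay found here does not involve clusters, since our approximate solutions vanish when three particles meet. It proceeds by the creation of further correlated pairs, which a sum of single-pair terms cannot represent.

## V. Summary and conclusion

The scales $N^{7/6}|a|$ and $N^{7/3}$, found numerically in Ref. [2], are exact scales of the untruncated $N$-boson problem. The limit depends only on $\ell/a$ and contains no three-body parameter. The pair-correlated eigenvalue obeys the cubic equation (7) and is the centroid of the explicit distribution (20). The associated many-body Efimov states have the survival amplitude (24), and at large $N$ they are not distinguishable resonances.

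These are limit theorems without a rate, and they make no statement about the systems with $N\le7$ in Ref. [5]. Results 1 and 3 use the zero-range Faddeev definition of the pair-correlated channel, whereas Result 2 holds for any fixed pair profile. We do not exclude narrow resonances of a different structure. The metastable trapped condensate lies at $\rho\gtrsim N^{3/2}|a|$, outside the region studied here.

## Appendix A: Averages over the hypersphere

In this appendix, $\|\cdot\|_1$ is the norm of $L^1(\mathbb R^3)$. For $3k\le d-2$, any $3k$ orthonormal coordinates $z$ have the density

$$
\frac{\Gamma(d/2)}{\Gamma(\frac{d-3k}2)(\pi\rho^2)^{3k/2}}\Big(1-\frac{z^2}{\rho^2}\Big)_+^{(d-3k-2)/2}.
$$

Since $\Gamma(x)/\Gamma(x-3/2)$ increases with $x$, this is at most $(2^{3/2}p)^k$.

Regard pairs as edges of a graph. For a forest with $k$ edges, the vectors $\vec r_e$ are a linear image of such coordinates. The Jacobian is the $3/2$ power of the Gram determinant of the incidence vectors, and this determinant is a positive integer. The joint density is therefore at most $(C/N^2)^k$.

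For a *matching*, that is, a set of disjoint pairs, the determinant is $2^k$. The density is then at most $p^k$. For fixed $k$ it equals $p^k(1+o(1))$ on bounded sets, because $d/\rho^2\to0$.

These facts give the norm statements after Eq. (5). In $\|\sum_e\varphi(r_e)/r_e\|^2$, equal pairs contribute $\mu\|\varphi\|^2$ in the limit. Disjoint pairs contribute $\mu^2|\int r\varphi\,dr|^2$, and pairs sharing one particle contribute $O(1/N)$.

Let $W[q]=\sum_M\prod_{e\in M}q(r_e)$, summed over all matchings, including the empty one. The number of matchings of size $k$ is at most $P^k/k!$ and is asymptotic to it. Dominated convergence gives

$$
\langle W[|q|]\rangle\le e^{\mu\|q\|_1/4\pi},\qquad
\langle W[q_N]\rangle\to e^{\mu\int qr^2dr}\quad\text{if }\|q_N-q\|_1\to0. \tag{A1}
$$

Let $Z$ count the triples whose mutual distances are all at most $4R$. For $q,\gamma\ge0$ with $\|q\|_1$ bounded, we claim that

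$$
\langle Z^4W[q]\rangle\le\frac CN,\qquad
\Big\langle\Big(\sum_e\gamma(r_e)\Big)^2W[q]\Big\rangle\le C(\|\gamma\|_1+\|\gamma\|_\infty)^2. \tag{A2}
$$

For the first estimate, bound $Z$ by a sum over two-edge paths, with $\gamma=\mathbf 1_{r\le4R}$ on each edge. Every term in either estimate then consists of a matching $M$ of size $k$ and a list of $j$ extra edges, where $j=8$ or $2$.

Extend $M$ to a spanning forest of this graph, using $j'$ of the extra edges. Bound the other $j-j'$ factors by $\|\gamma\|_\infty$. The term is then at most

$$
(C/N^2)^{k+j'}\|q\|_1^k\,\|\gamma\|_1^{j'}\|\gamma\|_\infty^{j-j'}.
$$

If the graph involves $l$ particles outside $M$, there are at most $C(P^k/k!)(k+1)^{2j}N^l$ such terms. Each of these particles lies on an added forest edge, so $l\le2j'$. Summation over $k$ proves the second estimate.

Equality $l=2j'$ would force every component to have two particles. This is impossible when a two-edge path is present. We then gain a factor $1/N$, which proves the first estimate.

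To prove Eq. (13), put $f_i=1+\psi_i/r$. On the support of $\chi$,

$$
\prod_e\bar f_1(r_e)f_0(r_e)=W[\bar f_1f_0-1].
$$

Since $1-\chi^2\le Z\le Z^4$, Eq. (A2) lets us drop $\chi^2$ from the average of this $W$. Equation (A1) then gives $\exp\mu\int(r\bar\psi_1+r\psi_0+\bar\psi_1\psi_0)\,dr$. The prefactors in Eq. (12) cancel the first two terms.

Finally, cutoffs with different radii differ by at most $Z$, defined with the larger radius. On their supports, $\prod_e|f(r_e)|^2\le W[|f|^2\mathbf 1_{r\le R}]$, with $R$ the smaller radius. Equation (A2) gives the asserted independence of $R$.

## Appendix B: Action of the angular operator

The zero-energy solution satisfies

$$
w(r)=1-\frac ra+\int_r^\infty(r'-r)V(r')w(r')\,dr'.
$$

By Eq. (4), $\int r(1+r)|V|\,dr\le C$, so Gronwall's inequality gives $|w|\le C(1+r)$. It follows that $w$, $rw'$, and $r^2w''$ are uniformly bounded on $[0,1]$. Also $w\to1-\alpha r$, with two derivatives, uniformly on compact subsets of $(0,1]$. In particular, $\psi^b\to\psi$ in $L^2$.

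Put $f=1+\psi^b/r$. Near the origin $f=\psi(0)w/r$, which has bounded second derivatives for each $N$. Thus $J[\psi^b]$ lies in the operator domain. The bounds on $w$ show that

$$
G=\big(|f|+|rf'|+|(r\partial_r)^2f|\big)\mathbf 1_{r\le R}\le\frac Cr\,\mathbf 1_{r\le R},
$$

so $G^2$ is bounded in $L^1(\mathbb R^3)$.

Let $\zeta^b=r\,\mathbf 1_{r\le R}(-\nabla^2+V)f$. Both $\zeta^b$ and $\psi''$ vanish on a fixed neighbourhood of the origin. Outside it, $\zeta^b\to-\psi''$ uniformly.

We now apply $L_\rho$ to $\chi\prod_ef(r_e)$, using Eq. (2). On the support of $\chi$, the pairs with $r_e\le R$ form a matching $M$. All terms $\nabla f(r_{ij})\cdot\nabla f(r_{ik})$ with $j\ne k$ therefore vanish. Four kinds of terms remain.

1. *Pair terms.* These equal $\chi\sum_e[\zeta^b(r_e)/r_e]\prod_{e'\ne e}f(r_{e'})$. With the prefactor of Eq. (12), they become
$$J[\psi^b;\zeta^b]+\mu\Big(\int r\zeta^b\,dr\Big)J[\psi^b].$$
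Since $\int r\zeta^b\,dr\to-\int r\psi''\,dr=-\psi(0)$, Eq. (13) yields the two main terms of Eq. (15).

2. *Derivatives of the cutoff.* Only triples counted by $Z$ contribute, so $|\sum_i\nabla_i^2\chi|\le CZ^2$. A mixed term contains $f'(r_{ij})$ times a component of $(\nabla_i-\nabla_j)\chi$. By exchange symmetry, this vector vanishes when $\vec r_i=\vec r_j$. Move the two particles to their midpoint. Every triple with a nonconstant cutoff factor along the way has distances below $3R$, and is counted by $Z$ at the original point. The mean value theorem gives
$$|(\nabla_i-\nabla_j)\chi|\le Cr_{ij}Z^2.$$
Thus only $rf'$ enters, which keeps the estimate uniform in $b$. These terms are bounded by $CZ^2\prod_{e\in M}4G(r_e)$. Their squared norm is at most $C\langle Z^4W[16G^2]\rangle=O(1/N)$.

3. *The tail of the potential.* For $\gamma=|V|\mathbf 1_{r>R}$, both $\|\gamma\|_1$ and $\|\gamma\|_\infty$ tend to zero. This term vanishes in norm by Eq. (A2).

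4. *Curvature terms.* We have $|D^j\chi|\le C(1+Z^2)$ for $j\le2$, and $|M|^2\le4^{|M|}$. Hence
$$\Big|D^j\Big(\chi\prod_ef(r_e)\Big)\Big|\le C(1+Z^2)\prod_{e\in M}4G(r_e).$$
The right side has bounded norm by Eqs. (A1) and (A2). The last term of Eq. (2) therefore contributes $O(d/\rho^2)=O(N^{-4/3})$.

The estimate in item 4, together with $D\mu=-3\mu$, also gives the derivative bounds in Eq. (15). All constants are uniform on bounded finite-dimensional subsets of $\mathcal A$. This proves Eq. (15).

## References

[1] J. L. Bohn, B. D. Esry, and C. H. Greene, Phys. Rev. A **58**, 584 (1998).

[2] O. Sørensen, D. V. Fedorov, and A. S. Jensen, Phys. Rev. A **68**, 063618 (2003), arXiv:cond-mat/0305040.

[3] O. Sørensen, D. V. Fedorov, and A. S. Jensen, Phys. Rev. Lett. **89**, 173002 (2002).

[4] T. Sogo, O. Sørensen, A. S. Jensen, and D. V. Fedorov, Europhys. Lett. **69**, 732 (2005), arXiv:cond-mat/0407065; see also J. Phys. B **38**, 1051 (2005).

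[5] M. Thøgersen, D. V. Fedorov, and A. S. Jensen, EPL **83**, 30012 (2008), arXiv:0806.3839.

[6] Y. Ding and C. H. Greene, Phys. Rev. A **95**, 053602 (2017).

[7] M. W. C. Sze, A. G. Sykes, D. Blume, and J. L. Bohn, Phys. Rev. A **97**, 033608 (2018).

[8] R. D. Amado and F. C. Greenwood, Phys. Rev. D **7**, 2517 (1973); D. K. Gridnev, J. Math. Phys. **54**, 042105 (2013).

[9] R. Jastrow, Phys. Rev. **98**, 1479 (1955).

[10] B. Silverman and T. Brown, J. Appl. Probab. **15**, 815 (1978).

[11] S. Albeverio, F. Gesztesy, R. Høegh-Krohn, and H. Holden, *Solvable Models in Quantum Mechanics* (Springer, New York, 1988).

[12] A. G. Sykes *et al.*, Phys. Rev. A **89**, 021601(R) (2014); J. P. Corson and J. L. Bohn, Phys. Rev. A **91**, 013616 (2015).

[13] M. Drescher, M. Salmhofer, and T. Enss, Phys. Rev. A **103**, 033317 (2021), arXiv:2011.06385; Y. E. Shchadilova, R. Schmidt, F. Grusdt, and E. Demler, Phys. Rev. Lett. **117**, 113002 (2016).

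[14] C. Banderier, P. Flajolet, G. Schaeffer, and M. Soria, Random Struct. Algorithms **19**, 194 (2001).
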